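\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\lpt}{\mathsf{lpt}}
\newcommand{\lct}{\mathsf{lct}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\title{Hitting longest paths and cycles: a dichotomy for finitely many connected forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Walther and Zamfirescu asked whether a bounded number of vertices always suffices to meet all longest paths of a connected graph. The answer is negative in general, but positive in several classes defined by forbidden induced subgraphs. We determine the answer for every class defined by a finite set of connected forbidden induced subgraphs: it is positive if and only if the class excludes a subdivided claw and the line graph of a subdivided claw. The same criterion holds for longest cycles in $2$-connected graphs. In the positive case, our bound is polynomial in the orders of the two excluded graphs.

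\medskip\noindent\textbf{Keywords:} longest path, longest cycle, transversal, hereditary graph class, subdivided claw

\medskip\noindent\textbf{MSC Classes (2020):} 05C38, 05C75
\end{abstract}

\section{Introduction}

\subsection{Background}

Any two longest paths of a connected graph intersect. Gallai~\cite{Gallai} asked whether all of them have a common vertex, and Walther~\cite{Walther} showed that they need not. For a connected graph $G$, let $\lpt(G)$ be the least size of a vertex set meeting all longest paths. For a $2$-connected graph $G$, define $\lct(G)$ in the same way for longest cycles. Walther and Zamfirescu~\cite{Walther,Zam} asked whether $\lpt$ is bounded by an absolute constant. A recent preprint~\cite{Log} answers this in the negative with a logarithmic lower bound, while Norin, Steiner, Thomass\'e, and Wollan~\cite{NSTW} proved an upper bound of $O(\sqrt n)$ for $n$-vertex graphs.

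Much of the work on the problem concerns restricted classes. Constant bounds on $\lpt$ are known in the following cases, among others.
\begin{itemize}
\item Graphs of bounded treewidth~\cite{RS} and circular-arc graphs~\cite{BGLS,Joos}.
\item $H$-free graphs, where $H$ is a linear forest on at most four vertices, by Long, Milans, and Munaro~\cite{LMM}.
\item Classes excluding the claw and one of several small graphs, by Gao and Shan~\cite{GS} and by Lima and Nikabadi~\cite{LN}.
\item $P_6$-free graphs and $\{\text{bull},\text{chair}\}$-free graphs, by Lima, Nikabadi, and Rz\k{a}\.zewski~\cite{LNR}. Their work answered a question of Gao and Shan about $P_5$-free graphs.
\end{itemize}

\subsection{Our focus}

The last three items are instances of the following problem.

\begin{question}\label{q:main}
For which finite sets $\cF$ of graphs is $\lpt$ bounded on the connected $\cF$-free graphs?
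\end{question}

Let $\cS$ be the family of forests whose components are paths or subdivided claws (the claw included), and let $L(\cS)$ be the family of their line graphs. Lozin and Razgon~\cite{LR} proved that, for finite $\cF$, the $\cF$-free graphs have bounded treewidth exactly when $\cF$ contains a complete graph, a complete bipartite graph, a member of $\cS$, and a member of $L(\cS)$. Together with~\cite{RS}, this gives a sufficient condition in Question~\ref{q:main}, but only for sparse classes.

\subsection{Our results}

We settle Question~\ref{q:main} whenever the forbidden graphs are connected. Of the four conditions of Lozin and Razgon, exactly the last two matter.

\begin{theorem}\label{thm:main}
For a finite set $\cF$ of connected graphs, the following are equivalent.
\begin{enumerate}
\item $\lpt$ is bounded on the connected $\cF$-free graphs.
\item $\lct$ is bounded on the $2$-connected $\cF$-free graphs.
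\item $\cF$ contains a member of $\cS$ and a member of $L(\cS)$.
\end{enumerate}
\end{theorem}

Let $S_p^d$ be the star $K_{1,d}$ with each edge subdivided $p-1$ times, and let $T_p^d$ be its line graph. Put $S_p=S_p^3$ and $T_p=T_p^3$. Our principal contribution is the sufficiency of the third condition, which we prove with a polynomial bound.

\begin{theorem}\label{thm:upper}
Let $p\ge1$ and let $G$ be an $\{S_p,T_p\}$-free graph. If $G$ is connected, then $\lpt(G)\le160(3p+6)^2p^3$. If $G$ is $2$-connected, then the same bound holds for $\lct(G)$.
\end{theorem}

With suitable $p$, Theorem~\ref{thm:upper} applies to AT-free graphs, to $\{\text{bull},\text{chair}\}$-free graphs, and to graphs excluding any fixed linear forest. It allows arbitrarily large cliques, induced bicliques, induced paths, and induced cycles. For the classes treated earlier, the known constants are smaller than ours.

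The method also handles disconnected obstructions under an additional assumption. We write $dH$ for the disjoint union of $d$ copies of $H$.

\begin{theorem}\label{thm:disconnected}
For all $d\ge3$ and $p\ge1$, the parameters $\lpt$ and $\lct$ are bounded on the connected and the $2$-connected $\{dS_p,dT_p,S_p^d,T_p^d\}$-free graphs, respectively.
\end{theorem}

Necessity holds for arbitrary finite sets.

\begin{proposition}\label{prop:lower}
If a finite set $\cF$ of graphs is disjoint from $\cS$ or from $L(\cS)$, then $\lpt$ and $\lct$ are unbounded on the connected and the $2$-connected $\cF$-free graphs, respectively.
\end{proposition}

Proposition~\ref{prop:lower} requires examples of maximum degree three. We take the layout of the construction from~\cite{Log} and give a self-contained proof of the version we need.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and defines the depth of a connected set. In Section~\ref{sec:depth} we hit the longest paths or cycles that enter a component of small depth. Section~\ref{sec:upper} reduces the problem to boundedly many such components and proves Theorems~\ref{thm:upper} and~\ref{thm:disconnected}. Section~\ref{sec:lower} contains the subcubic examples and completes the proof of Theorem~\ref{thm:main}. Open questions are in Section~\ref{sec:conclusion}.

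\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and \emph{$\cF$-free} refers to induced subgraphs. We write $|P|$ for the number of vertices of a path or cycle $P$. Cycles have no ends. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$.

A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two sets \emph{touch} if they intersect or are joined by an edge, and are \emph{anticomplete} otherwise. A set $Y$ \emph{hits} a family if it meets every member, and \emph{dominates} the family if $N[Y]$ hits it.

We treat paths and cycles together. In Sections~\ref{sec:depth} and~\ref{sec:upper}, $\cL$ denotes either the family of longest paths of a connected graph $G$ or the family of longest cycles of a $2$-connected graph $G$. We use the classical facts that two members of $\cL$ share a vertex, and share at least two vertices in the case of cycles.

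Let $D$ be a connected set with $N(D)\ne\emptyset$, and let $x\in N(D)$. A \emph{leg from $x$ into $D$} is an induced path in $D$ whose first vertex is adjacent to $x$ and whose other vertices are not. The \emph{depth} of $D$ is the least $r$ for which some $x\in N(D)$ has no leg into $D$ with more than $r$ vertices. Such a vertex $x$ is a \emph{root} of $D$. The depth is always positive.

\begin{observation}\label{obs:depth}
Let $D$ have depth $r$ and root $x$. Every vertex of $D$ is at distance at most $r$ from $x$. Every connected set $D'\subseteq D$ has depth at most $r$, and at most $r-1$ if $x$ has no neighbor in $D'$.
\end{observation}

\begin{proof}
A shortest path from $x$ in $G[D\cup\{x\}]$ becomes a leg when $x$ is removed, which gives the first statement. Let $x_0x_1\dots x_j$ be a shortest path in this graph from $x_0=x$ to a vertex with a neighbor in $D'$. Then $x_j\in N(D')$. Any leg from $x_j$ into $D'$, preceded by $x_1,\dots,x_j$, is a leg from $x$ into $D$. So $D'$ has depth at most $r-j$.
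\end{proof}

\section{Transversals for a component of small depth}\label{sec:depth}

No induced subgraph is forbidden in this section. We begin with three exchange lemmas, each of which reroutes a member of $\cL$ through a connected set that it avoids.

\begin{lemma}\label{lem:link}
Let $Z,Z'$ be disjoint connected sets and let $U\subseteq V(G)$. Call a path with at least two vertices a \emph{link} if it avoids $Z\cup Z'$, starts in $N(Z)$, ends in $N(Z')$, and has its interior in $U$. The members of $\cL$ that avoid $Z\cup Z'$ and contain a link can be hit by at most two vertices together with at most one component of $G[U]$.
\end{lemma}

\begin{proof}
We may assume that a link exists. Let $T$ be a longest one. Its interior lies in one component of $G[U]$ or is empty, so it suffices to show that every such member $P$ meets $T$. If $P$ avoids $T$, replace the interior of a link in $P$ by a path in $Z$, followed by $T$, followed by a path in $Z'$. This makes $P$ longer, a contradiction.
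\end{proof}

The next exchange appears in the proof of the refinement theorem of~\cite{LNR}.

\begin{lemma}\label{lem:tail}
Suppose that $\cL$ consists of paths. Let $Z$ be a connected set and let $U\subseteq V(G)$. Call a path a \emph{tail} if it avoids $Z$, starts in $N(Z)$, and has its other vertices in $U$. The members of $\cL$ that avoid $Z$ and, in one of their two directions, finish with a tail can be hit by at most one vertex together with at most one component of $G[U]$.
\end{lemma}

\begin{proof}
Let $T$ be a longest tail. If such a member $P$ avoids $T$, replace everything after the first vertex of its final tail by a path in $Z$ followed by $T$. This makes $P$ longer. Hence $T$ hits all these members.
\end{proof}

Let $Z$ be connected and let $M$ be a component of $G-N[Z]$. An \emph{ear} is a path in $M$, possibly with one vertex, each of whose ends has a neighbor in $N(Z)$. A \emph{segment} of $P\in\cL$ is a maximal subpath of $P$ contained in $M$. If $P$ meets $N(Z)$ and has no end in $M$, then each segment is preceded and followed on $P$ by a vertex of $N(Z)$, and so is an ear.

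\begin{lemma}\label{lem:ear}
With $Z$ and $M$ as above, let $D\subseteq M$ be connected, let $T$ be an ear in $D$, and let $a,b\in N(Z)$ be neighbors of its respective ends. Suppose that $P\in\cL$ avoids $Z\cup\{a,b\}$, meets both $N(Z)$ and $D$, and has no end in $M$. If every segment of $P$ meeting $D$ has at most $|T|$ vertices, then $P$ meets $T$.
\end{lemma}

\begin{proof}
Suppose not. Let $R$ be a shortest path in $D$ from $P$ to $T$, with ends $v\in P$ and $s\in T$, and let $Q$ be the segment containing $v$. On one side of $v$, the path $Q$ has at most $(|T|-1)/2$ vertices. Let $u\in N(Z)$ be the vertex of $P$ that follows them.

One of the subpaths of $T$ from $s$ to an end has at least $(|T|+1)/2$ vertices. Call it $T'$, and assume that this end is adjacent to $a$. Delete the chosen part of $P$ between $v$ and $u$. Instead, go from $v$ along $R$ and $T'$ to $a$, and then through $Z$ to $u$. The resulting path or cycle is longer than $P$, a contradiction.
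\end{proof}

We combine these exchanges with the path argument of Gy\'arf\'as~\cite{Gy}.

\begin{lemma}\label{lem:shallow}
Let $Z$ be connected and let $M$ be a component of $G-N[Z]$ of depth at most $r$. Let $\cL(Z,M)$ consist of the members of $\cL$ that avoid $Z$ and meet both $N(Z)$ and $M$.
\begin{enumerate}[label=(\roman*)]
\item The members of $\cL(Z,M)$ with no end in $M$ can be hit by at most $3r^2$ vertices.
\item The whole family $\cL(Z,M)$ can be hit by at most $5r^3$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being vacuous. Let $x$ be a root of $M$. Note that $x\in N(Z)$.

For (i), start with $D_0=M$ and $v_1=x$. At step $i\ge1$, we have a component $D_{i-1}$ of $M\setminus N[\{v_1,\dots,v_{i-1}\}]$ and a vertex $v_i\in N(D_{i-1})$. If $D_{i-1}\setminus N(v_i)$ contains no ear, stop and put $j=i$. Otherwise, choose
\begin{itemize}
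\item a longest ear $E_i$ in $D_{i-1}\setminus N(v_i)$, and neighbors $a_i,b_i\in N(Z)$ of its ends;
\item the component $D_i$ of $D_{i-1}\setminus N(v_i)$ containing $E_i$;
\item a vertex $v_{i+1}\in D_{i-1}\cap N(v_i)$ with a neighbor in $D_i$.
\end{itemize}
The last choice is possible because $D_{i-1}$ is connected and contains a neighbor of $v_i$. The vertices $v_2,\dots,v_i$, followed by a neighbor of $v_i$ in $D_{i-1}$, form a leg from $x$ into $M$ with $i$ vertices. Thus $j\le r$. Put $Y=\{v_1,\dots,v_j\}$ and $K=Y\cup\{a_i,b_i:i<j\}$, so that $|K|\le3r-2$.

Let $P\in\cL(Z,M)$ avoid $K$ and have no end in $M$. We claim that $P$ meets $N(Y)\cap M$. Otherwise, all its segments are ears avoiding $N[Y]$. Suppose that $P$ meets $D_{i-1}$, as it does for $i=1$. Every segment meeting $D_{i-1}$ then lies in $D_{i-1}\setminus N(v_i)$. Hence $i<j$, and each such segment has at most $|E_i|$ vertices. By Lemma~\ref{lem:ear}, $P$ meets $E_i$, and so it meets $D_i$. Repeating this until $i=j$ gives a contradiction, which proves the claim.

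Since $P$ also has a vertex outside $M$, it has a subpath from $N(Z)$ to $N(Y)\cap M$ with interior in $M\setminus N[Y]$. Apply Lemma~\ref{lem:link} to $Z$, $Y$, and $U=M\setminus N[Y]$. After we add two vertices to $K$, all remaining members, if there are any, meet one component $M'$ of $G[U]$. The set $Z\cup Y$ is connected and $M'$ is a component of $G-N[Z\cup Y]$. Its depth is at most $r-1$ by Observation~\ref{obs:depth}. The remaining members belong to $\cL(Z\cup Y,M')$ and have no end in $M'$. By induction, $3r+3(r-1)^2\le3r^2$ vertices suffice.

For (ii), it remains to hit the paths with an end in $M$. Put $Z'=Z\cup\{x\}$. If such a path avoids $x$, follow it from that end to the first vertex of $N(Z')$. The reverse of this subpath is a tail for $Z'$ and $U=M\setminus N(x)$. By Lemma~\ref{lem:tail}, after we take $x$ and one more vertex, any remaining paths belong to $\cL(Z',M')$ for one component $M'$ of $G[U]$. Again $M'$ has depth at most $r-1$. In total we use at most $3r^2+2+5(r-1)^3\le5r^3$ vertices.
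\end{proof}

\section{Transversals in $\{S_p,T_p\}$-free graphs}\label{sec:upper}

We first outline the proof of Theorem~\ref{thm:upper}. We show that every family of pairwise touching connected sets is dominated by $O(p)$ vertices. It is therefore enough to hit the members of $\cL$ that meet the neighborhood of one vertex $z$. Only a few pairwise anticomplete sets of large depth can attach to $N(z)$, and so all such sets can be dominated by $O(p)$ further vertices. The components next to $N(z)$ then have small depth. There may be many of them, but the exchange lemmas select $O(p)$ components to which Lemma~\ref{lem:shallow} can be applied.

The following lemma is a form of a standard fact about connecting three vertices.

\begin{lemma}\label{lem:three}
Let $K$ be a connected set. Let $L_1,L_2,L_3$ be pairwise anticomplete induced paths outside $K$, each with $p+1$ vertices. Suppose that, in each of them, the first vertex and no other has a neighbor in $K$. Then $G$ contains an induced $S_p$ or $T_p$.
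\end{lemma}

\begin{proof}
Take an induced path $Q$ in $L_1\cup K\cup L_2$ between the last vertices of $L_1$ and $L_2$. Take a shortest path $R$ in $L_3\cup K$ from the last vertex of $L_3$ to a vertex $w$ with a neighbor on $Q$. Then $R$ contains $L_3$ and is disjoint from $Q$. Moreover, $w$ has no neighbor among the first $p$ or last $p$ vertices of $Q$.

Delete the vertices of $Q$ strictly between the first and last neighbors of $w$. If these two neighbors are distinct and adjacent, the remaining vertices of $Q\cup R$ contain an induced $T_p$. Otherwise, they contain an induced $S_p$.
\end{proof}

Dallard et al.~\cite{DKKMMSW} showed that, in a graph with no large induced star and no long induced cycle, a component left by deleting the closed neighborhood of an induced path is already cut off by a short subpath. We need a statement of this kind with neither assumption. Three short subpaths suffice.

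\begin{lemma}\label{lem:attach}
Let $G$ be $\{S_p,T_p\}$-free, let $B$ be an induced path, and let $C$ be a component of $G-N[B]$. There is a set $Y\subseteq V(B)$ with $|Y|\le3p+5$ and $N(C)\subseteq N(Y)$.
\end{lemma}

\begin{proof}
Write $B=b_1\dots b_n$ and $q=p+1$. Since $N(C)\subseteq N(B)$, we may assume that $n>2q$. Let $E$ consist of the first $q$ and last $q$ vertices of $B$. We may also assume that $U=N(C)\setminus N(E)$ is nonempty.

For $u\in U$, let $\ell(u)$ be the least index of a neighbor of $u$ on $B$. Choose $w\in U$ maximizing $\ell=\ell(w)$, and put
\[Y=E\cup\{b_i:\max\{1,\ell-q-1\}\le i\le\ell\}.\]
Then $|Y|\le3q+2=3p+5$. Suppose that some $u\in U$ has no neighbor in $Y$. We have $q<\ell(u)\le\ell-q-2$ and $\ell\le n-q$. Hence
\[K=C\cup\{u,w\}\cup\{b_{q+1},\dots,b_{\ell-q-2}\}\cup\{b_\ell,\dots,b_{n-q}\}\]
is connected. Neither $u$ nor $w$ has a neighbor in any of the paths
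\[b_q\dots b_1,\qquad b_{\ell-1}\dots b_{\ell-q},\qquad b_{n-q+1}\dots b_n.\]
These paths and $K$ satisfy the assumptions of Lemma~\ref{lem:three}, a contradiction.
\end{proof}

A graph is \emph{$h$-dominated} if, in each of its induced subgraphs, every family of pairwise touching connected sets is dominated by at most $h$ vertices of that subgraph. The next lemma has a counterpart for balanced separators, valid in a larger class, due to Chudnovsky et al.~\cite{CCLMS}.

\begin{lemma}\label{lem:bramble}
Every $\{S_p,T_p\}$-free graph is $(3p+6)$-dominated.
\end{lemma}

\begin{proof}
Pairwise touching connected sets lie in one component. So it suffices to consider such a family $\mathcal B$ in a connected $\{S_p,T_p\}$-free graph $G$.

Start with any vertex $v_1$ and put $C_0=V(G)$. Suppose that the induced path $v_1\dots v_i$ does not dominate $\mathcal B$. The members avoiding its closed neighborhood lie in one component $C_i\subseteq C_{i-1}$ of $G-N[\{v_1,\dots,v_i\}]$. As $C_{i-1}$ is connected and meets $N[v_i]$, some $v_{i+1}\in C_{i-1}\cap N(v_i)$ has a neighbor in $C_i$. Extend the induced path by this vertex.

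Eventually, a path $v_1\dots v_{n+1}$ dominates $\mathcal B$. If $n=0$, we are done. Otherwise, apply Lemma~\ref{lem:attach} to $v_1\dots v_n$ and $C_n$ to obtain $Y$. Every member of $\mathcal B$ touches a member contained in $C_n$, and hence meets $N[C_n]$. If it avoids $N[Y]$, it lies in $C_n$ and must meet $N[v_{n+1}]$. Thus $Y\cup\{v_{n+1}\}$ dominates $\mathcal B$.
\end{proof}

A standard packing argument extends this to families with few anticomplete members.

\begin{lemma}\label{lem:packing}
Let $G$ be $h$-dominated and let $\nu\ge1$. A family of connected sets with no $\nu+1$ pairwise anticomplete members is dominated by at most $(2\nu-1)h$ vertices.
\end{lemma}

\begin{proof}
We use induction on $\nu$. The connected sets that contain $\nu$ pairwise anticomplete members touch one another, so a set $Y$ of at most $h$ vertices dominates them. Let $C_1,\dots,C_s$ be the components of $G-N[Y]$ containing a member. Let $\nu_i$ be the largest number of pairwise anticomplete members in $C_i$. Then $1\le\nu_i<\nu$ and $\sum_i\nu_i\le\nu$, whence $\sum_i(2\nu_i-1)\le2\nu-2$. Apply induction in each $C_i$ and add $Y$.
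\end{proof}

A connected set is \emph{$p$-deep at} a vertex $z$ if it is disjoint from $N[z]$, has a neighbor in $N(z)$, and has depth greater than $p$.

\begin{lemma}\label{lem:four}
In an $\{S_p,T_p\}$-free graph, there are no five pairwise anticomplete sets that are $p$-deep at the same vertex $z$.
\end{lemma}

\begin{proof}
Suppose that five such sets exist. For each such set $D$, every vertex of $N(D)$ has a leg with $p+1$ vertices into $D$. By Lemma~\ref{lem:three}, no vertex has neighbors in three of the sets. A minimal subset of $N(z)$ with a neighbor in each of the five sets therefore has three distinct vertices $u_1,u_2,u_3$. By minimality, for each $i$ one of the sets, say $D_i$, contains a neighbor of $u_i$ and no neighbor of the other two. Now apply Lemma~\ref{lem:three} to $\{z,u_1,u_2,u_3\}$ and legs from $u_i$ into $D_i$.
\end{proof}

These two structural properties are all that the exchange arguments require.

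\begin{proposition}\label{prop:general}
Let $h,\nu,p\ge1$. Suppose that $G$ is $h$-dominated and that no $\nu+1$ pairwise anticomplete sets are $p$-deep at the same vertex. Then $\cL$ can be hit by at most $40\nu h^2p^3$ vertices.
\end{proposition}

\begin{proof}
Choose a set $Y_0$ of at most $h$ vertices dominating $\cL$. Fix $z\in Y_0$. We will hit the members that meet $N[z]$.

By Lemma~\ref{lem:packing}, a set $Y_1$ of at most $(2\nu-1)h$ vertices dominates all sets that are $p$-deep at $z$. There is also a set $Y_2\subseteq V(G)\setminus\{z\}$ of at most $h$ vertices dominating the members of $\cL$ that avoid $z$. Let $Z$ consist of $z$ and one shortest path from $z$ to each vertex of $Y_1\cup Y_2$ at distance at most $2p+4$. Then $Z$ is connected, $|Z|\le1+2\nu h(2p+4)$, and $Z\setminus\{z\}$ has at most $2\nu h$ components.

Let $U$ be the union of the components of $G-N[Z]$ with a neighbor in $N(z)$. We claim that each such component $M$ has depth at most $p$ and lies within distance $2p+2$ of $z$.

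Take $v\in M$ at distance two from $z$. The choice of $Z$ gives $v\notin N[Y_1]$. Let $D$ be the component of $G-N[Y_1\cup\{z\}]$ containing $v$. By the choice of $Y_1$, its depth is at most $p$. By Observation~\ref{obs:depth}, it lies within distance $2p$ of $v$. Every vertex of $N(D)$ is thus in $N[Y_1\cup\{z\}]$ and within distance $2p+3$ of $z$, and so it is in $N[Z]$. Hence $M\subseteq D$, and Observation~\ref{obs:depth} gives the claim.

Now let $P\in\cL$ avoid $Z$ and meet $N(z)$.

\paragraph{Case 1: $P$ has distinct vertices $u\in N(z)$ and $w\in N(Z\setminus\{z\})$.}
Choose a shortest subpath of $P$ joining such a pair. Its interior avoids $N[Z]$ and therefore lies in $U$. So it is a link for $\{z\}$ and some component of $Z\setminus\{z\}$. Applying Lemma~\ref{lem:link} to each of these components, we hit all members in this case by at most $4\nu h$ vertices and $2\nu h$ components of $G[U]$.

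\paragraph{Case 2: Case 1 does not apply and $P$ is a path.}
After its last vertex in $N(z)$, the path avoids $N[Z]$. It therefore finishes with a tail for $\{z\}$ and $U$. By Lemma~\ref{lem:tail}, one vertex and at most one component of $G[U]$ hit all these paths.

\paragraph{Case 3: Case 1 does not apply and $P$ is a cycle.}
Take $u\in P\cap N(z)$. No other vertex of $P$ is in $N(Z\setminus\{z\})$, so $P$ lies in $N(z)\cup U$. Some $y\in Y_2$ has $N[y]\cap P\ne\emptyset$. This vertex is within distance $2p+3$ of $z$, and hence belongs to $Z\setminus\{z\}$. It follows that $u\in N(Z\setminus\{z\})$. Since Case~1 fails, $u$ is also the only vertex of $P$ in $N(z)$. Thus $P-u$ lies in one component of $G[U]$. Every longest cycle shares two vertices with $P$, so this component hits all of $\cL$.

\medskip
Altogether, we have selected at most $2(2\nu h+1)$ vertices and $2\nu h+1$ components. By Lemma~\ref{lem:shallow}, each selected component can be replaced by $5p^3$ vertices. Adding $Z$ and summing over $z\in Y_0$, we hit $\cL$ with at most
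\[h(2\nu h+1)(2p+6+5p^3)\le40\nu h^2p^3\]
vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:bramble} and~\ref{lem:four}, Proposition~\ref{prop:general} applies with $h=3p+6$ and $\nu=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disconnected}]
We check the two assumptions of Proposition~\ref{prop:general}. In an induced subgraph $G'$, let $Y$ be the union of a maximal collection of pairwise anticomplete induced copies of $S_p$ or $T_p$. Then $|Y|\le2d(3p+1)$ and $G'-N[Y]$ is $\{S_p,T_p\}$-free. Applying Lemma~\ref{lem:bramble} to the members of a family that avoid $N[Y]$, we may take $h=2d(3p+1)+3p+6$.

Next, suppose that $d\cdot4^d$ pairwise anticomplete sets are $p$-deep at $z$. No vertex has neighbors in $d$ of them, since $S_p^d$ is excluded. A minimal subset of $N(z)$ with a neighbor in each of them has at least $4^d$ vertices. By Ramsey's theorem, it contains an independent set or a clique $\{u_1,\dots,u_d\}$. Choose legs from these vertices as in Lemma~\ref{lem:four}. In the first case we find an induced $S_p^d$ centered at $z$, and in the second an induced $T_p^d$. So we may take $\nu=d\cdot4^d$.
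\end{proof}

\section{Transversals in subcubic graphs}\label{sec:lower}

Fix $k\ge1$. We construct subcubic graphs in which any $k$ vertices are avoided by a longest cycle or a longest path. The following features of the layout come from~\cite{Log}: blocks are indexed by pairs, a long cycle is assembled from Euler tours and omits the pairs inside a chosen index set, and pendant paths turn cycles into paths. No theorem from that paper is needed. Our only external ingredient is the following.

\begin{theorem}[Morgenstern~\cite{Mor}]\label{thm:expander}
For every $g$, there are arbitrarily large $4$-regular graphs of girth at least $g$ in which at least $|S|/4$ edges leave each set $S$ containing at most half of the vertices.
\end{theorem}

Indeed, Morgenstern's $4$-regular Ramanujan graphs have logarithmic girth and second eigenvalue at most $2\sqrt3$. Their edge expansion is therefore at least $(4-2\sqrt3)/2>1/4$; see~\cite{HLW}.

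\subsection{The construction}

Put $g=10^8k^2$. Let $R$ be a graph from Theorem~\ref{thm:expander} with girth at least $2g$ and with $m-1$ vertices, where $m$ is sufficiently large in terms of $k$. Write $[m]=\{1,\dots,m\}$. The next lemma uses an edge switching in the style of Erd\H{o}s and Sachs~\cite{ES}.

\begin{lemma}\label{lem:girth}
There is a graph $\Gamma=R_1\cup\dots\cup R_m$ of girth at least $g$ on the two-element subsets of $[m]$ such that each $R_i$ is a copy of $R$ on the pairs containing $i$.
\end{lemma}

\begin{proof}
Take $m$ disjoint copies of $R$ and add a perfect matching with exactly one edge between any two copies. Choose the matching to maximize the girth $\gamma$ and then to minimize the number of cycles of length $\gamma$. It suffices to prove that $\gamma\ge2g$, since contracting the matching then gives $\Gamma$.

Otherwise, a shortest cycle contains a matching edge $vv'$. The maximum degree is five and $m$ is large, so the copy containing $v$ has a vertex $w$ at distance more than $2g+2$ from $v$. Let $ww'$ be its matching edge. Replace $vv',ww'$ by $vw',wv'$. A cycle using a new edge either contains an old path from $\{v,v'\}$ to $\{w,w'\}$, or contains a $v$--$v'$ path and a $w$--$w'$ path, each of length at least $\gamma-1$. In both cases it is longer than $\gamma$. This contradicts the choice of the matching.
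\end{proof}

Put $W=\lfloor m/(30k)\rfloor$ and $A=20+10W$. We may assume that $W\ge100$, so $30kW\le m\le31kW$.

A \emph{half} is obtained from the cycle $x_0x_1\dots x_9x_0$ by adding the chords $x_2x_5$ and $x_4x_7$. Its \emph{ports} are $x_1,x_3,x_6,x_8$. Subdivide each of the five \emph{heavy} edges
\[x_0x_1,\quad x_2x_3,\quad x_4x_5,\quad x_6x_7,\quad x_8x_9\]
$W$ times, and subdivide $x_1x_2$ once. We keep the names of the edges for the resulting paths. A \emph{block} consists of two halves, the second written with primes, joined by the edges $x_0x'_0$ and $x_9x'_9$. It has $A+2$ vertices.

To obtain $H$, replace each vertex $\{i,j\}$ of $\Gamma$ by a block, with one half for $i$ and one for $j$. Fix an Euler tour of each $R_i$. It passes through each vertex twice. In the corresponding half for $i$, attach the two edges of one passage to $x_1,x_8$, and those of the other to $x_3,x_6$. These are the \emph{external} edges. The graph $H$ is subcubic.

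Choose $2k+1$ blocks, called \emph{sites}, whose index pairs are disjoint and pairwise at distance at least $g$ in $\Gamma$. This can be done greedily because $\Gamma$ is $8$-regular and $m$ is large. In each site, choose two adjacent subdivision vertices of a heavy edge, and attach to each a pendant path with $2|V(H)|+1$ vertices. Call the resulting subcubic graph $H^+$.

\subsection{Longest paths and cycles in the construction}

For $0\le a\le m$, define
\[\varphi(a)=a(m-a)-A\binom a2.\]
The difference $\varphi(a+1)-\varphi(a)=m-1-(A+2)a$ is positive for $a<2k$ and negative for $a\ge4k$. Thus $\varphi$ has a maximizer $a^*$ with $2k\le a^*\le4k$, and $\varphi(a^*)\ge\varphi(0)=0$. Put
\[\Lambda=A\binom m2+\varphi(a^*).\]

\begin{lemma}\label{lem:cycles}
For every proper subset $X$ of $[m]$, the graph $H$ has a cycle $C_X$ with $A\binom m2+\varphi(|X|)$ vertices. It avoids the blocks with both indices in $X$ and contains all heavy edges of the other blocks.
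\end{lemma}

\begin{proof}
For $i\notin X$, take all edges of $R_i$ and, in every half for $i$, the paths $x_3x_2x_5x_4x_7x_6$ and $x_1x_0x_9x_8$. They form one cycle, which follows the Euler tour. Whenever the other half of a block has its index in $X$, replace $x_0x_9$ by $x_0x'_0x'_1\dots x'_9x_9$.

We now have one cycle for each $i\notin X$, and these cycles are disjoint. Fix one such $i$. For every other $j\notin X$, exchange $x_0x_9,x'_0x'_9$ for $x_0x'_0,x_9x'_9$ in the block $\{i,j\}$. This merges the cycles into one. A block with zero, one, or two indices in $X$ contributes $A$, $A+1$, or $0$ vertices, respectively.
\end{proof}

The case $X=\emptyset$ shows that $H$ is a subdivision of a Hamiltonian graph. In particular, $H$ is $2$-connected.

\begin{lemma}\label{lem:optimal}
Let $Q$ be a cycle of $H$, or a path of $H$ with ends in two distinct sites. Then $|Q|\le\Lambda$.
\end{lemma}

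\begin{proof}
We may assume that $Q$ is not contained in one block. Call a half \emph{full}, \emph{empty}, or \emph{mixed} according as $Q$ uses all, none, or some but not all of its external edges. The \emph{excess} of a block is the number of its vertices on $Q$ minus $A$. We must show that the total excess is at most $\varphi(a^*)$.

Consider a block containing no end of $Q$. If $Q$ omits one of its heavy edges, the excess is at most $2-W$. Otherwise, each $x_i$ is incident with exactly one non-heavy edge of $Q$. In each half, this leaves two choices:
\begin{itemize}
\item either $x_1x_2$ and $x_5x_6$, or $x_2x_5$ and the external edges at $x_1,x_6$;
\item either $x_3x_4$ and $x_7x_8$, or $x_4x_7$ and the external edges at $x_3,x_8$.
\end{itemize}
Taking external edges in just one choice would close the cycle $x_2x_3x_4x_5x_2$ or $x_4x_5x_6x_7x_4$, which is impossible. So each half is full or empty, and it uses $x_1x_2$ exactly when it is empty.

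Consequently, a block containing no end of $Q$ has excess at most $0$ if both halves are full, at most $1$ if one is full and one empty, and at most $2-W$ if one is mixed. If both halves are empty, its excess is $-A$. A block containing an end has excess at most $2$.

Let $X$ consist of the indices with more empty than full halves, and put $a=|X|$. Call a half \emph{regular} if it is empty and its index is in $X$, or if it is full and its index is not in $X$. Let $B$ be the set of blocks with an irregular half. Equivalently, $B$ consists of the vertices of $\Gamma$ incident with the symmetric difference $\Delta$ of $\bigcup_{i\notin X}E(R_i)$ and the set of external edges of $Q$.

If $Q$ is a cycle and $B=\emptyset$, the total excess is at most $\varphi(a)$, as required. If $Q$ is a cycle and $B\ne\emptyset$, then all degrees in $\Delta$ are even and $\Delta$ contains a cycle. If $Q$ is a path, exactly its two end sites have odd degree in $\Delta$, so $\Delta$ contains a path between them. We may therefore assume that $|B|\ge g$.

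Suppose that an index $i$ has $\mu$ mixed halves. Let $S$ be the smaller of its sets of full and empty halves. Every edge of $R_i$ leaving $S$ ends at a mixed half, so $|S|/4\le4\mu$. Hence $i$ has at most $17\mu$ irregular halves. It follows that at least $|B|/34$ blocks of $B$ have a mixed half.

Let $s$ be the number of blocks outside $B$ with both indices in $X$. Then $s+|B|\ge\max\{g,\binom a2\}$. Allowing an extra $W$ for each end block, the total excess is at most
\begin{align*}
am-As+|B|-\frac{(W-1)|B|}{34}+2W
&\le am-\frac W{100}(s+|B|)+2W\\
&\le W\left(31ka+2-\frac1{100}\max\left\{g,\binom a2\right\}\right).
\end{align*}
This is negative. For $a<10^4k$, use $g=10^8k^2$, and for $a\ge10^4k$, use $\binom a2/100\ge49ka$.
\end{proof}

\begin{proposition}\label{prop:subcubic}
We have $\lct(H)>k$ and $\lpt(H^+)>k$.
\end{proposition}

\begin{proof}
Regard each pendant path as part of its site. Any $k$ vertices lie in blocks involving at most $2k$ indices. Extend these indices to a set $X$ of size $a^*$. By Lemmas~\ref{lem:cycles} and~\ref{lem:optimal}, $C_X$ is a longest cycle of $H$, and it avoids the given vertices.

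A longest path of $H^+$ consists of two whole pendant paths joined by a path $Q$ of $H$. If they belong to distinct sites, then $|Q|\le\Lambda$ by Lemma~\ref{lem:optimal}. If they belong to the same site, then $Q$ is an edge or closes into a cycle, so again $|Q|\le\Lambda$. Since $|X|\le4k$, some site has an index outside $X$, and this site contains none of the given vertices. Delete from $C_X$ the edge between its two attachment vertices and add its pendant paths. This is a longest path avoiding the given vertices.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $t\ge1$ be at least the order of every graph in $\cF$. We modify $H$ and $H^+$ in one of two ways.

If $\cF\cap\cS=\emptyset$, subdivide every edge $t$ times and put $c=1$. Every induced subgraph with at most $t$ vertices then belongs to $\cS$.

Otherwise, $\cF\cap L(\cS)=\emptyset$. Replace each vertex of degree three by a triangle, with one old edge at each corner. Replace every other vertex by a three-vertex path, with its old edges at distinct ends. Subdivide every old edge $t$ times and put $c=3$. Every induced subgraph with at most $t$ vertices then belongs to $L(\cS)$.

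In both cases the new graphs are $\cF$-free, and the one obtained from $H$ is $2$-connected. Apart from the new triangles, each cycle comes from an old cycle. An old cycle with $n$ vertices gives cycles with at most $(t+c)n$ vertices, and this value is attained. Likewise, each path between two leaves comes from an old path between two leaves, with $(t+c)n-t$ in place of $(t+c)n$. Each pendant path is still larger than the part of the graph outside the pendant paths, so longest paths join leaves.

Thus longest cycles of $H$ and longest paths of $H^+$ lift to longest cycles and paths. Map every new vertex to the vertex it replaces, or to an end of the edge it subdivides. This maps a hitting set in the new graph to a hitting set in the old one. Proposition~\ref{prop:subcubic} now gives the result, since $k$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower}, each of the first two statements implies the third. Conversely, a connected member of $\cS$ is an induced subgraph of $S_p$ for large $p$, and a connected member of $L(\cS)$ is an induced subgraph of $T_p$ for large $p$. Under the third statement, every $\cF$-free graph is therefore $\{S_p,T_p\}$-free for a fixed $p$, and Theorem~\ref{thm:upper} applies.
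\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} answers Question~\ref{q:main} for connected forbidden graphs. For disconnected ones, Proposition~\ref{prop:lower} gives a necessary condition and Theorem~\ref{thm:disconnected} a sufficient one. The gap between them remains open.

\begin{question}
Is $\lpt$ bounded on the connected $\{dS_p,dT_p\}$-free graphs for all fixed $d$ and $p$?
\end{question}

A first case to consider is a graph whose vertex set is the union of a clique and an induced path. Such a graph is $\{2S_p,2T_p\}$-free, but it can have arbitrarily many pairwise anticomplete sets that are $p$-deep at one vertex. Proposition~\ref{prop:general} then gives no uniform bound.

By Proposition~\ref{prop:subcubic}, the bound in Theorem~\ref{thm:upper} must grow with $p$. We have not tried to optimize its degree.

\begin{question}
Does every connected $\{S_p,T_p\}$-free graph $G$ satisfy $\lpt(G)=O(p)$?
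\end{question}

\end{document}
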